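# Optimal total-variation convergence to the homogeneous cooling state for inelastic Maxwell models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the homogeneous inelastic Boltzmann equation for Maxwell molecules in dimension $d\ge2$, for any restitution coefficient, with or without angular cutoff. After rescaling, every finite-energy solution other than a Dirac mass converges in total variation to the homogeneous cooling state. The initial measure needs no regularity. For every $p>2$ we determine the optimal exponential rate for data with a finite moment of order $p$. We also find the exact order of the elastic limit of the cooling state.

## 1. Introduction

### 1.1 The equation

Let $d\ge2$ and let $\alpha\in[0,1]$ be the restitution coefficient. Put $a=(1+\alpha)/2$ and $\varepsilon=1-a$. A collision with $v_*$ changes $v$ into $v'=v-a(u\cdot\mathbf n)\mathbf n$, where $u=v-v_*$ and $|\mathbf n|=1$. With $s=(u\cdot\mathbf n)^2/|u|^2$ this reads
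$$v'=v-\Delta(u),\qquad \Delta(u)=asu+a\sqrt{s(1-s)}\,|u|\,\omega ,$$
where $\omega$ is a unit vector orthogonal to $u$. We write $\operatorname{Av}$ for the uniform average over $\omega$. We have $|\Delta(u)|=r_-|u|$ and $|u-\Delta(u)|=r_+|u|$, where
$$r_-^2=a^2s,\qquad r_+^2=1-(1-\varepsilon^2)s,\qquad r_+^2+r_-^2=1-2a\varepsilon s .$$

The angular kernel is any measurable function $b\ge0$ on $(0,1)$ with
$$0<\int_0^1 s\,b(s)\,ds<\infty .$$
This includes the non-cutoff kernel of true Maxwell molecules, for which $b(s)\asymp s^{-5/4}$ near $0$. For measures $f,g$ define
$$\langle P_s(f,g),\phi\rangle=\iint \operatorname{Av}\phi(v')\,f(dv)g(dv_*),\qquad Q(f,g)=\int_0^1 b(s)\big[P_s(f,g)-g(\mathbb R^d)f\big]\,ds .$$
The equation, introduced in [4], is $\partial_tf=Q(f,f)$. The constant kernel of [9] is the case $d=3$, $b\equiv1$.

A probability measure is *normalized* if it has mean zero and $\int|v|^2f(dv)=d$. Every finite-energy probability measure other than a Dirac mass can be normalized by a translation and a dilation.

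Let $f_0$ be normalized and put $\kappa=a\varepsilon\int sb\,ds$. The image $g_t$ of $f_t$ under $v\mapsto e^{\kappa t}v$ stays normalized and solves
$$\partial_tg+\kappa\nabla\cdot(vg)=Q(g,g),\qquad g_0=f_0. \tag{1.1}$$
The *homogeneous cooling state* $G$ is the normalized stationary solution of (1.1). We write $M_x$ for the centered Gaussian with covariance $x\,\mathrm{Id}$, and
$$\langle v\rangle=(1+|v|^2)^{1/2},\qquad \|h\|_q=\int\langle v\rangle^q\,|h|(dv).$$
Thus $\|\cdot\|_0$ is the total variation norm, which is the $L^1$ norm on densities.

### 1.2 Previous results

**Weak convergence.** The profile $G$ and convergence to it in Fourier metrics are due to Bobylev, Cercignani, Toscani, Gamba, Bisi and Carrillo [3, 5, 6, 7]. Bolley and Carrillo [8] proved Wasserstein convergence assuming only finite energy. Qi [17] studied the non-cutoff equation in Fourier metrics.

**Strong convergence.** Carlen, Carrillo and Carvalho [9, Theorem 1.3] proved exponential $L^1$ convergence for $d=3$, $b\equiv1$ and $\alpha$ close to $1$. They assumed Sobolev regularity, finite Fisher information and a fourth moment. They also proved $\|G-M_1\|_0=O(\varepsilon^{1/2}|\log\varepsilon|^{1/2})$.

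Furioli, Pulvirenti, Terraneo and Toscani [13] removed the restriction on $\alpha$, still for the cutoff model and regular initial densities. To my knowledge this is the best previous strong convergence theorem for this equation. Both papers reach $L^1$ by interpolation, which loses part of the rate. For the one-dimensional model, Alonso, Bagland, Cañizo, Lods and Throm [2] proved relaxation of regular data and a weighted $L^1$ spectral gap for the linearized equation.

**The elastic case.** For $\alpha=1$ and $d=3$, Carlen and Lu [11] treated finite-energy data under cutoff. Dolera and Regazzini [12], improving on [10], obtained the optimal total-variation rate conjectured by McKean. They assumed a fourth moment, $\int\sqrt s\,b\,ds<\infty$, and algebraic decay of $\hat f_0$.

### 1.3 New results

All three theorems hold for every $d\ge 2$ and every kernel $b$ as above. Theorems A and B hold for every $\alpha\in[0,1]$.

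**Theorem A.** *For every normalized probability measure $f_0$, we have $\|g_t-G\|_2\to0$ as $t\to\infty$.*

To state the rate, define for $q\ge2$
$$\lambda(q)=\int_0^1(1-r_+^q-r_-^q)\,b\,ds-q\kappa,\qquad \mu_3=2a^2\int_0^1s(1-s)\,b\,ds,\qquad \mu_2=\frac d{d-1}\,\mu_3 .$$
The numbers $\mu_2$ and $\mu_3$ are the relaxation rates of the traceless stress and the heat flux. The function $\lambda$ is strictly concave, and $\lambda(2)=0<\lambda(3)$ (see Section 2). Let $\lambda_*=\sup\lambda$. Let $k_*\in(2,\infty]$ be the maximizer of $\lambda$, with $k_*=\infty$ if $\lambda$ is increasing.

**Theorem B.** *Let $2<p<\infty$, and set*
$$\bar p=\min(p,k_*),\qquad k=\min(\bar p,4),\qquad 
\gamma=\begin{cases}\min(\lambda(k),\mu_2),&k\le3,\\ \min(\lambda(k),\mu_3),&k>3.\end{cases}$$

*(i) For every normalized probability measure with $\|f_0\|_p<\infty$ there is a constant $C$ such that, for all $t\ge0$,*
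$$\|g_t-G\|_{\bar p}\le\begin{cases}Ce^{-\gamma t},&\gamma<\lambda_*,\\ C(1+t)^2e^{-\gamma t},&\gamma=\lambda_*.\end{cases}$$

*(ii) The exponent $\gamma>0$ is optimal. There is a normalized density $f_0\in\bigcap_rH^r$, with finite Fisher information and $\|f_0\|_p<\infty$, such that*
$$\|g_t-G\|_0\ge c\,e^{-\gamma t-C\sqrt t}\quad\text{for large }t .$$
*If $k=4<k_*$, or if $\gamma<\lambda(k)$, the term $C\sqrt t$ can be omitted.*

The subexponential factors $(1+t)^2$ and $e^{-C\sqrt t}$ are not claimed to be sharp.

**Theorem C.** *For fixed $b$ and $d$, and $\alpha$ close to $1$,*
$$c(1-\alpha)^2\le\|G-M_1\|_0\le C(1-\alpha)^2 .$$

Compared with [9, 13], these results remove all regularity assumptions and the angular cutoff, and they identify the best exponent. For $\alpha=1$ and $p=4$, Theorem B gives the estimate of [12] without the Fourier decay assumption, for more singular kernels, and in a stronger norm.

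**Example: the setting of [9].** Let $b\equiv1$ and $p=4$. Then $\mu_3=a^2/3$ and
$$\lambda(q)=1-\frac2{q+2}\Big(a^q+\frac{1-\varepsilon^{q+2}}{1-\varepsilon^2}\Big)-\frac{qa\varepsilon}2 .$$
For $\alpha\ge1/2$, that is $\varepsilon\le1/4$,
$$\lambda'(4)=\frac{1+a^4+\varepsilon^2+\varepsilon^4}{18}+\frac{a^4}3\log\frac1a-\frac{\varepsilon^6\log(1/\varepsilon)}{3(1-\varepsilon^2)}-\frac{a\varepsilon}2\ \ge\ \frac{1+a^4}{18}-\frac{23}{64}a\varepsilon>0 .$$
Hence $k_*>4$, and the sharp estimate is
$$\|g_t-G\|_4\le C\exp\Big(-\frac{(1+\alpha)^2(1+2\alpha-\alpha^2)}{24}\,t\Big).$$
As $\alpha\to1$ this rate tends to $1/3$. The corresponding limit in [9, Section 4] is at most $16/165$.

For strong inelasticity the answer changes. At $\alpha=0$ we have $\lambda(3)=7/120>\lambda(4)=1/24$, so $k_*<4$ and $\gamma\ge7/120$. The total variation distance then decays at a strictly faster rate than the fourth moment relaxes.

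### 1.4 Method

We first find the rate in a weak Fourier norm, subtracting a truncated Taylor polynomial as in [10]. We then show that the solution is smooth up to a remainder of small mass, in the spirit of [1, 16]. This proves Theorem A.

To transfer the weak rate to total variation, we split the linearized operator into a dissipative part and a smoothing part, in the spirit of [2, 14]. A time-dependent weight makes this transfer without loss in the exponent. The main lower bound uses a moving subsolution, as in the theory of KPP fronts.

## 2. Preliminaries

**The function $\lambda$.** We have $\lambda(2)=0$ and $\lambda''(q)=-\int b\sum_\pm r_\pm^q\log^2r_\pm\,ds<0$. Also
$$\lambda(3)=\int b\,\big[F(r_+)+F(r_-)-\tfrac12\big]\,ds,\qquad F(r)=\tfrac32r^2-r^3 .$$
This is positive, because $F$ increases on $[0,1]$, $F(r)+F(1-r)=\frac12$, and $r_++r_->1$ by the strict triangle inequality. Direct computation gives
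$$\lambda(4)=2a^2\int s\big(1-(1+\varepsilon^2)s\big)\,b\,ds\le\mu_3<\mu_2 . \tag{2.1}$$

**Taylor estimates.** Note that $\operatorname{Av}\Delta(u)=asu$ and $|\Delta(u)|^2=a^2s|u|^2$. If $q\ge2$ and $|\nabla^i\phi|\le\langle v\rangle^{q-i}$ for $i=1,2$, Taylor's formula therefore gives
$$|\operatorname{Av}\phi(v')-\phi(v)|\le Cs\big(\langle v\rangle^q+\langle v_*\rangle^q\big). \tag{2.2}$$
Put $\xi_-=\Delta(\xi)$ and $\xi_+=\xi-\xi_-$. If $\nabla F(0)=0$, then likewise
$$|\operatorname{Av}F(\xi_+)-F(\xi)|+|F(\xi_-)-F(0)|\le Cs|\xi|^2\|\nabla^2F\|_{L^\infty}. \tag{2.3}$$

**Fourier transform.** Let $\hat f(\xi)=\int e^{-i\xi\cdot v}f(dv)$. The random variables $\xi\cdot\Delta(u)$ and $u\cdot\Delta(\xi)$ have the same law, by the reflection that exchanges the directions of $u$ and $\xi$. This gives Bobylev's identity
$$\widehat{P_s(f,g)}(\xi)=\operatorname{Av}\hat f(\xi_+)\hat g(\xi_-).$$
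Write $[\psi]_q=\sup_{\xi\ne0}|\psi(\xi)|/|\xi|^q$.

For integrable $b$, the unscaled equation is an ODE in the Banach space of finite measures. It preserves probability measures and propagates finite moments.

**Lemma 1.** *Let $b$ be integrable. Let $A_t(\xi)$ and $B_t(\xi)$ be continuous and bounded in modulus by $1$, and set*
$$\mathcal L_t\psi=\kappa\,\xi\cdot\nabla\psi+\int b\operatorname{Av}\big[A_t(\xi_-)\psi(\xi_+)+B_t(\xi_+)\psi(\xi_-)-\psi(\xi)\big]\,ds .$$
*The solution operator $S(t,\tau)$ of $\partial_t\psi=\mathcal L_t\psi$ satisfies $[S(t,\tau)\psi]_q\le e^{-\lambda(q)(t-\tau)}[\psi]_q$ for all $q\ge2$.*

*Proof.* Let $\nu=\int b$. In the norm $[\cdot]_q$, the semigroup $\psi\mapsto e^{-\nu t}\psi(e^{\kappa t}\cdot)$ has norm $e^{(q\kappa-\nu)t}$. The remaining part of $\mathcal L_t$ has norm at most $\int b(r_+^q+r_-^q)$. Now sum the Duhamel series. ∎

The difference of the transforms of two normalized solutions $g^1,g^2$ of (1.1) solves such an equation, with $A=\hat g^1$ and $B=\hat g^2$. Hence
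$$[\hat g^1_t-\hat g^2_t]_q\le e^{-\lambda(q)t}[\hat g^1_0-\hat g^2_0]_q . \tag{2.4}$$

**General kernels.** A *solution* of the unscaled equation is a weakly continuous curve of centered probability measures, with locally bounded second moments, that satisfies the time-integrated equation against $C_b^2$ test functions. This makes sense by (2.2). We recall the standard construction (cf. [17, 19]).

Let $f^n$ be the solution with kernel $b_n=b\mathbf 1_{s>1/n}$. Let $f$ be a solution with the same datum for $b$, or for some $b_{n'}$ with $n'>n$. By (2.3), on bounded time intervals $\hat f$ satisfies the equation for $b_n$ up to a source whose $[\cdot]_2$ norm is at most $C\int_0^{1/n}sb$. After rescaling, Lemma 1 gives
$$\sup_{t\le T}\,[\hat f_t-\hat f_t^n]_2\le C_T\int_0^{1/n}sb\,ds .$$
This proves uniqueness and shows that $(f^n)$ is Cauchy. The limit is a solution, since by (2.2) small values of $s$ contribute uniformly little to the weak form. Convergence in $[\cdot]_2$ implies weak convergence and convergence of second moments. So the normalization of $g_t$ and (2.4) hold for every $b$.

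## 3. The cooling state

A *Gaussian mixture* is a measure $\mathbb E M_W$, where $W\ge0$ is random and $\mathbb EW=1$. Its transform is $\mathbb Ee^{-W\rho^2/2}$, where $\rho=|\xi|$. By Jensen's inequality this is at least $e^{-\rho^2/2}$.

The next lemma is essentially known [5, 6]. We prove it because we need bounds that are uniform in the truncation.

**Lemma 2.**

*(i) Equation (1.1) preserves Gaussian mixtures and the pointwise order of their transforms.*

*(ii) There is a stationary Gaussian mixture $G=\mathbb EM_W$ with*
$$e^{-\rho^2/2}\le\hat G\le H(\rho):=(1+\rho)e^{-\rho}. \tag{3.1}$$
*The corresponding states $G^n=\mathbb EM_{W^n}$ for $b_n$ converge weakly to $G$.*

*(iii) All negative moments of $W$ and $W^n$ are bounded, uniformly for large $n$. If $q>2$ and $\lambda(q)>0$, the same holds for their moments of order $q/2$.*

*Proof.* First let $b$ be integrable, with $\nu=\int b$. For Gaussian-mixture data, $\hat g$ is the increasing limit of the iterates, started from $0$, of the map
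$$\Phi\mapsto e^{-\nu t}\hat g_0(e^{\kappa t}\rho)+\int_0^te^{-\nu(t-\tau)}\int b\;\Phi_\tau(e^{\kappa(t-\tau)}r_+\rho)\,\Phi_\tau(e^{\kappa(t-\tau)}r_-\rho)\,ds\,d\tau .$$
This map is monotone in $\Phi\ge0$ and in $\hat g_0$. Also $P_s(M_x,M_y)=M_{r_+^2x+r_-^2y}$. This proves (i), which then passes to the limit for general $b$.

Next, $H$ is a supersolution: for each $s$,
$$H(r_+\rho)H(r_-\rho)-H(\rho)+a\varepsilon s\,\rho H'(\rho)\le0 .$$
With $x=r_+\rho$ and $y=r_-\rho$, this says
$$(1+x)(1+y)e^{-x-y}\le e^{-\rho}\big[1+\rho+\tfrac12(\rho^2-x^2-y^2)\big].$$
For fixed $x,y$, the right side decreases in $\rho$ on $[\sqrt{x^2+y^2},\,x+y]$ and equals the left side at $\rho=x+y$. Our $\rho$ lies in this interval, so the inequality holds.

Let $g_0=M_1$. Since $e^{-\rho^2/2}\le H$, the iteration gives $e^{-\rho^2/2}\le\hat g_t\le H$ for all $t$. Moreover $H-e^{-\rho^2/2}\le C\rho^3$, so (2.4) gives
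$$[\hat g_{t+\tau}-\hat g_t]_3\le Ce^{-\lambda(3)t}$$
with an absolute constant. Thus $g_t$ converges to a Gaussian mixture $G$ satisfying (3.1). It is stationary by (2.4).

For general $b$, apply this to $b_n$. The convergence as $t\to\infty$ is uniform for large $n$, and $g_t^n$ converges for each fixed $t$. So $\hat G^n$ converges locally uniformly to some $\hat G$. By (3.1) it also converges in $[\cdot]_2$. Then (2.4) and Section 2 show that $G$ is stationary for $b$.

The bounds on negative moments follow from (3.1) and
$$\mathbb EW^{-m}=c_m\int_0^\infty\rho^{2m-1}\hat G\,d\rho .$$
For positive moments take $b$ integrable, $g_t=\mathbb EM_{W_t}$ and $\beta=q/2$. With $W_t'$ an independent copy of $W_t$,
$$\frac d{dt}\mathbb EW_t^\beta=q\kappa\,\mathbb EW_t^\beta+\int b\;\mathbb E\big[(r_+^2W_t+r_-^2W_t')^\beta-W_t^\beta\big]\,ds . \tag{3.2}$$
We use $(x+y)^\beta\le x^\beta+y^\beta+C(x^{\beta-1}y+\mathbf 1_{\beta>2}\,xy^{\beta-1})$ and $r_-^2\le s$. They show that $m=\mathbb EW_t^\beta$ satisfies
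$$m'\le-\lambda(q)m+Cm^{1-1/\beta}\int sb\,ds .$$
Starting from $W_0=1$, this bounds $m$ uniformly in $t$ and in large $n$. Fatou's lemma completes the proof. ∎

For $\beta=2$, equation (3.2) becomes
$$\frac d{dt}\operatorname{Var}W_t=-\lambda(4)\operatorname{Var}W_t+4a^2\varepsilon^2\int s^2b\,ds . \tag{3.3}$$
We will also test the stationary equation against $\cos v_1$. Put
$$\mathcal R(f)=\langle f,\kappa v\cdot\nabla\cos v_1\rangle+\langle Q(f,f),\cos v_1\rangle .$$
Then
$$\mathcal R(G)=0,\qquad \mathcal R(M_1)=e^{-1/2}\int b\,(e^{a\varepsilon s}-1-a\varepsilon s)\,ds\ge c\varepsilon^2 . \tag{3.4}$$
In particular, $G\ne M_1$ if $\alpha<1$. If $\alpha=1$, the construction gives $G=M_1$.

**Convention for Sections 4–6.** We work with the integrable kernel $b_n$, for $n\ge n_0$, and drop the index $n$. We write $h_t=g_t-G$.

- The exponents $k_*,\bar p,k$, all auxiliary exponents, and all case distinctions are fixed using the original kernel.
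- In estimates, $g,G,\kappa,\lambda,\mu_j$ refer to $b_n$. So does $\gamma$, computed with the fixed exponent $k$.
- The rates for $b_n$ converge to those for $b$. Strict inequalities between them therefore persist with a uniform margin.
- **All constants, and all limits as $t\to\infty$, are uniform in $n\ge n_0$.**

We have $g^n_t-G^n\to g_t-G$ weakly, and $\|\cdot\|_q$ is weakly lower semicontinuous. It therefore suffices to prove Theorems A and B(i) in this uniform form.

## 4. The rate in a weak norm

Let $N(h)=\sup_\xi\langle\xi\rangle^{-5}|\hat h(\xi)|$. Put $\iota=1$ if $\gamma=\lambda_*$, and $\iota=0$ otherwise.

**Proposition 3.** *If $\|f_0\|_p<\infty$, then $N(h_t)\le C(1+t)^\iota e^{-\gamma t}$. For every normalized $f_0$, $N(h_t)\to0$.*

*Proof.* We have $\partial_t\hat h=\mathcal L_t\hat h$, with $A=\hat g_t$ and $B=\hat G$. Let $\mathcal L^0$ be the same operator with $A=B=1$.

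For $j\in\{2,3\}$ with $j<k$, let $\pi^j_t$ be the homogeneous Taylor term of degree $j$ of $\hat h_t$ at $0$. The functions $\hat h$, $\hat g-1$ and $\hat G-1$ are all $O(|\xi|^2)$. Comparing Taylor coefficients gives $\partial_t\pi^j=\mathcal L^0\pi^j$.

The polynomial $\pi^2$ is harmonic, because $h$ has zero energy. The polynomial $\pi^3$ is the sum of a harmonic cubic and $|\xi|^2$ times a linear form. By the Funk–Hecke formula, $\mathcal L^0$ acts as a scalar on each of these three spaces.

To compute the scalars, write $\xi=(z,\zeta)\in\mathbb R\times\mathbb R^{d-1}$ and evaluate at $\xi=(1,0)$. There $\xi_-=(x,y\omega)$ and $\xi_+=(1-x,-y\omega)$, with $x=as$ and $y^2=a^2s(1-s)$. Also $\kappa=\int b\,[x(1-x)-y^2]\,ds$. We obtain:

| Polynomial | Eigenvalue of $-\mathcal L^0$ |
|---|---|
| $z^2-\lvert\zeta\rvert^2/(d-1)$ | $\frac{2d}{d-1}\int by^2=\mu_2$ |
| $z^3+z\lvert\zeta\rvert^2$ | $2\int by^2=\mu_3$ |
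| $z^3-3z\lvert\zeta\rvert^2/(d-1)$ | $\frac{3d}{d-1}\int by^2=\frac32\mu_2$ |

Hence the coefficients of $\pi^j_t$ are $O(e^{-\mu_jt})$.

Choose $\chi\in C_c^\infty$ equal to $1$ on the unit ball, and let $\psi=\hat h-\chi\sum_j\pi^j$. Then $[\psi_0]_k\le C$ by Taylor's formula and Lemma 2. Moreover
$$\partial_t\psi=\mathcal L_t\psi+\sum_jR^j,\qquad R^j=\mathcal L_t(\chi\pi^j)-\chi\mathcal L^0\pi^j .$$
For $|\xi|\le1$,
$$|R^j|\le C\int b\operatorname{Av}\big[|\xi_-|^2|\pi^j(\xi_+)|+|\xi_+|^2|\pi^j(\xi_-)|\big]\,ds\le Ce^{-\mu_jt}|\xi|^{j+2}.$$
For $|\xi|\ge1$, (2.3) gives $|R^j|\le Ce^{-\mu_jt}|\xi|^2$. So for any choice of $q_j\in[2,j+2]$, Duhamel's formula and Lemma 1 give
$$N(h_t)\le Ce^{-\gamma t}+C\sum_j\int_0^te^{-\lambda(q_j)(t-\tau)}e^{-\mu_j\tau}\,d\tau .$$

Take $q_j=k$, unless $\lambda(k)=\mu_j$ and $k<k_*$. In that case $k<j+2$ by (2.1), and we take $q_j\in(k,\min(k_*,j+2))$. With this choice $\min(\lambda(q_j),\mu_j)\ge\gamma$, and $\lambda(q_j)=\mu_j$ only if both equal $\lambda_*$. Each integral is at most
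$$e^{-\min(\lambda(q_j),\mu_j)t}\,\min\big(t,\,|\lambda(q_j)-\mu_j|^{-1}\big).$$
This proves the first claim.

Now let $V$ have an arbitrary normalized law $f_0$. Approximate $V$ in $L^2$ by bounded variables $\tilde V$ with normalized law. Taylor's formula gives
$$|\mathbb Ee^{-i\xi\cdot V}-\mathbb Ee^{-i\xi\cdot\tilde V}|\le|\xi|^2\,\mathbb E\big[|V-\tilde V|(|V|+|\tilde V|)\big].$$
By (2.4) with $q=2$, this bound holds between the two solutions for all time. The first claim applies to the law of $\tilde V$ with $p=3$, and the second claim follows. ∎

## 5. Proof of Theorem A

Let $\|m\|_{\mathcal F^\eta}=\sup_\xi\langle\xi\rangle^\eta|\hat m(\xi)|$. Call a family of measures $(m_t)$ *$\eta$-regular* if for every $\delta>0$ there are $T$ and $C$, independent of $n$, and a decomposition, measurable in $t$,
$$m_t=m_t'+m_t'',\qquad \|m'_t\|_{\mathcal F^\eta}\le C,\qquad\|m_t''\|_0\le\delta\qquad(t\ge T).$$

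Fix $s_0\in(0,\frac12]$ such that $b_1=b\mathbf 1_{s>s_0}$ has mass $\nu_1>0$, and take $n_0>1/s_0$. Put $b_2=b-b_1$, and let $Q_2$ be the collision operator with kernel $b_2$. Let
$$\Gamma_t=\int b_1P_s(g_t,g_t)\,ds .$$

**Step 1: $\Gamma$ is $\frac12$-regular.** Up to a small error in $\|\cdot\|_0$, we may replace $b_1$ by a function $\beta\in C_c^\infty(0,1)$. We have $v'=v-\frac a2u+\frac a2|u|\sigma$, with $|\sigma|=1$ and $\sigma\cdot u=(1-2s)|u|$. So $\int\beta P_s(\delta_v,\delta_{v_*})\,ds$ is obtained from one fixed smooth density on the unit sphere by a rotation, a dilation by $a|u|/2$ and a translation.

The transform of a smooth density on the unit sphere is $O(\langle\xi\rangle^{-(d-1)/2})$ [18, Chapter VIII, §3]. Hence, for any $\theta>0$, the pairs with $|u|\ge\theta$ contribute a term bounded in $\mathcal F^{1/2}$. The other pairs have $g_t\otimes g_t$ mass at most
$$e\iint e^{-|u|^2/\theta^2}g_t(dv)g_t(dv_*)=C\theta^d\int|\hat g_t|^2e^{-\theta^2|\xi|^2/4}\,d\xi\le C\theta^d+C_\theta N(h_t)^2 ,$$
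by (3.1). By Proposition 3, this is small if $\theta$ is small and then $t$ is large.

**Step 2: if $\Gamma$ is $\eta$-regular, so is $g$.** Let $U(t,\tau)$ be the solution operator of the linear equation
$$\partial_tm+\kappa\nabla\cdot(vm)=Q_2(m,g_t).$$
It preserves positivity and mass, so it is a contraction for $\|\cdot\|_0$.

The dilation $\hat m\mapsto\hat m(e^{\kappa t}\cdot)$ does not increase $\|m\|_{\mathcal F^\eta}$, and $\langle\xi_+\rangle^{-\eta}\le r_+^{-\eta}\langle\xi\rangle^{-\eta}$. As in Lemma 1,
$$\|U(t,\tau)m\|_{\mathcal F^\eta}\le\exp\Big((t-\tau)\int b_2(r_+^{-\eta}-1)\,ds\Big)\|m\|_{\mathcal F^\eta}\le e^{C_\eta(t-\tau)}\|m\|_{\mathcal F^\eta}.$$
Here we used $r_+^{-\eta}-1\le C_\eta s$ for $s\le\frac12$. Duhamel's formula gives
$$g_t=e^{-\nu_1L}U(t,t-L)g_{t-L}+\int_{t-L}^te^{-\nu_1(t-\tau)}U(t,\tau)\Gamma_\tau\,d\tau .$$
Choose $L$ so large that the first term has small mass. Inserting the decomposition of $\Gamma_\tau$ then proves the claim.

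**Step 3: if $g$ is $\eta$-regular, then $\Gamma$ is $2\eta$-regular.** Write $g_t=m_t'+m_t''$. Up to a small error in $\|\cdot\|_0$, $\Gamma_t$ equals $\int\beta P_s(m_t',m_t')\,ds$, with $\beta$ as in Step 1. On the support of $\beta$, both $r_\pm$ are bounded below. By Bobylev's identity this measure is bounded in $\mathcal F^{2\eta}$.

**Step 4: conclusion.** Iterating Steps 2 and 3, we find that $g$ is $\eta$-regular for some $\eta>d+2$. By (3.1), so is $h$. Decompose $h=h'+h''$ accordingly, and write
$$h=h*M_\theta+(h'-h'*M_\theta)+(h''-h''*M_\theta).$$
Fourier inversion bounds the first two terms in $L^\infty$. So for large $t$,
$$|h_t|(B_R)\le CR^d\big(C_\theta N(h_t)+C_\delta\theta\big)+2\delta ,$$
where $B_R$ is the centered ball of radius $R$. Let $t\to\infty$, then $\theta\to0$, then $\delta\to0$. This gives $|h_t|(B_R)\to0$ for every $R$.

Finally, $\int\langle v\rangle^2h_t(dv)=0$, and the negative part of $h_t$ is at most $G$. Therefore
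$$\|h_t\|_2\le2\langle R\rangle^2|h_t|(B_R)+2R^{-1}\|G\|_3 .$$
Since $\|G\|_3$ is bounded uniformly in $n$, Theorem A follows, uniformly in $n$. ∎

## 6. Proof of Theorem B(i)

### 6.1 Two collision estimates

The first estimate is a two-sided form of Povzner's inequality [15]. The second controls grazing collisions. We write $(\cdot)_-$ for the negative part of a measure.

**Lemma 4.** *Let $q>2$ with $\lambda(q)>0$. Put $m=\max(2,q-1)$ and $\phi=\langle\cdot\rangle^q$. Then*
$$\kappa v\cdot\nabla\phi(v)+\big\langle Q(\delta_v,G)+Q(G,\delta_v),\phi\big\rangle=-\lambda(q)\langle v\rangle^q+O(\langle v\rangle^m), \tag{6.1}$$
$$\big\|\big(P_s(G,\delta_v)-G\big)_-\big\|_q\le Cs\langle v\rangle^2\qquad(0<s<1). \tag{6.2}$$

*Proof of (6.1).* Put $\Lambda=\langle v\rangle\langle v_*\rangle$ and $\mathcal E=s\langle v\rangle^m\langle v_*\rangle^q$. We have $|u|\le\Lambda$ and $\big||u|-\langle v\rangle\big|\le\langle v_*\rangle$. Hence
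$$s|u|^q=s\langle v\rangle^q+O(\mathcal E).$$

Let $\zeta(z)=\phi(z)-|z-v_*|^q$. This is the difference of the values of $|\cdot|^q$ at the points $(z,1)$ and $(z-v_*,0)$ of $\mathbb R^{d+1}$, which are at distance $\langle v_*\rangle$. The first two derivatives of $|\cdot|^q$ are homogeneous and locally Hölder continuous of order $q-m$. So
$$|\nabla^i\zeta(z)|\le C\langle v_*\rangle^{q-m}\Lambda^{m-i}\qquad(|z|\le2\Lambda,\ i=1,2).$$
Since $|v'-v_*|=r_+|u|$, Taylor's formula for $\zeta$ gives
$$\operatorname{Av}\phi(v')-\phi(v)=(r_+^q-1)|u|^q+O(\mathcal E).$$

For the other particle we use
$$\big|\phi(x+y)-\phi(x)-y\cdot\nabla\phi(x)-|y|^q\big|\le C\big(\langle x\rangle^{q-2}|y|^2+\langle x\rangle^{q-m}|y|^m\big).$$
For $|y|\le\langle x\rangle$ this follows from Taylor's formula. For $|y|\ge\langle x\rangle$ the left side is at most $C\langle x\rangle|y|^{q-1}$, which suffices. Taking $x=v_*$ and $y=\Delta(u)$ gives
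$$\operatorname{Av}\phi(v_*+\Delta(u))-\phi(v_*)=r_-^q|u|^q+O(\mathcal E).$$

Add the two expansions, note that $r_+^q+r_-^q-1=O(s)$, and integrate against $b\,ds\,G(dv_*)$. Since $v\cdot\nabla\phi=q\langle v\rangle^q+O(\langle v\rangle^{q-2})$, this proves (6.1).

*Proof of (6.2).* The left side is at most $\|G\|_q$. So we may assume that $s\langle v\rangle^2$ is below a small absolute constant.

In the variable $x=z-v$, a collision with $v$ sends $x$ to $x-\Delta(x)$. It turns $x$ through a fixed angle in a uniformly random direction, then dilates by $r_+$. The turning kernel is symmetric with respect to the uniform measure on each sphere. Hence $P_s(G,\delta_v)$ has the density
$$r_+^{-d}\operatorname{Av}G(z+y),\qquad y=r_+^{-2}(x-\Delta(x))-x .$$
Here $|x|\le\langle z\rangle\langle v\rangle$, $|\operatorname{Av}y|\le Cs|x|$ and $|y|\le C\sqrt s\,|x|\le\langle z\rangle/2$. By Taylor's formula, this density differs from $G(z)$ by at most
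$$Cs\langle v\rangle^2\sum_{i=0}^2\langle z\rangle^i\sup_{|y|\le\langle z\rangle/2}|\nabla^iG(z+y)| .$$

We have $|\nabla^iM_W(z)|\le CW^{-(d+i)/2}e^{-|z|^2/(4W)}$. Also $|z+y|\ge|z|/4$ when $|z|\ge1$. So the integral of the last sum against $\langle z\rangle^q\,dz$ is at most
$$C\,\mathbb E\big[1+W^{q/2}+W^{-(d+2)/2}\big].$$
This is bounded by Lemma 2. ∎

### 6.2 A Lyapunov weight with the exact rate

We now use a different splitting. For small $\delta>0$, and $n_0>1/\delta$, put
$$b_1=b\mathbf 1_{[\delta,1-\delta]},\qquad b_2=b-b_1,\qquad\nu_1=\int b_1 .$$
Let $Q_1,Q_2$ be the corresponding operators. We have $\int sb_2\le o_\delta$, where $o_\delta$ is independent of $n$ and tends to $0$ with $\delta$. Set
$$Kh=\int b_1\big[P_s(h,G)+P_s(G,h)\big]\,ds .$$
Since $h$ has zero mass,
$$\partial_th+\kappa\nabla\cdot(vh)=-\nu_1h+Q_2(h,g)+Q_2(G,h)+Kh+Q_1(h,h). \tag{6.3}$$
On the support of $b_1$ we have $r_\pm\ge c_\delta$. So (3.1) gives $|\widehat{Kh}|\le2\nu_1N(h)\langle\xi\rangle^5H(c_\delta|\xi|)$, and therefore
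$$\|Kh\|_{L^\infty}\le C_\delta N(h). \tag{6.4}$$

For $R>0$ define the linear operator
$$\mathcal M\phi(v)=\kappa v\cdot\nabla\phi(v)-\nu_1\phi(v)+\langle Q_2(\delta_v,G),\phi\rangle+\big\langle|Q_2(G,\delta_v)|,\phi\big\rangle+\big\langle K\delta_v,\phi\mathbf 1_{|\cdot|>R}\big\rangle .$$
It satisfies a comparison principle: if $\phi\le\tilde\phi$ are $C^1$ and $\phi(v)=\tilde\phi(v)$, then $\mathcal M\phi(v)\le\mathcal M\tilde\phi(v)$.

**Lemma 5.** *Let $q$ be finite with $2<q\le k_*$. There is a weight $w_q=\langle v\rangle^q-\theta\langle v\rangle^l$, with $0<\theta\le\frac12$ and $2<l<q$, such that*
$$\mathcal Mw_q\le-\lambda(q)w_q$$
*whenever $\delta$ is small enough and $R\ge R(\delta)$.*

*Proof.* Let $m=\max(2,q-1)$ and fix $l\in(m,q)$. By strict concavity, $0<\lambda(l)<\lambda(q)$. Write $w=w_q$. Then $w\ge\frac12\langle v\rangle^q$ and $v\cdot\nabla w\le(q+2\theta)w$.

*Choice of $\theta$ and $\delta$.* There is $c_0>0$ with $\int b_1r_-^q\ge c_0$ for all small $\delta$. The definition of $\lambda$ then gives
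$$q\kappa-\nu_1\le-\lambda(q)-c_0+Co_\delta .$$
Write $|Q_2(G,\delta_v)|=Q_2(G,\delta_v)+2\,Q_2(G,\delta_v)_-$. By (2.2) and (6.2), the two $Q_2$ terms in $\mathcal Mw$ are at most $Co_\delta w$. So the first four terms of $\mathcal Mw$ sum to at most
$$(-\lambda(q)-c_0+2\kappa\theta+Co_\delta)\,w\le-\big(\lambda(q)+\tfrac12c_0\big)w, \tag{6.5}$$
provided $\theta$ and $\delta$ are small. Fix such $\theta$ and $\delta$.

*Large $v$.* Bound the indicator in $\mathcal M$ by $1$, and use
$$\langle K\delta_v,w\rangle-\nu_1w(v)=\langle Q_1(\delta_v,G)+Q_1(G,\delta_v),w\rangle+\nu_1\langle G,w\rangle .$$
By (6.2), and then (6.1) with the exponents $q$ and $l$,
$$\begin{aligned}\mathcal Mw&\le\kappa v\cdot\nabla w+\langle Q(\delta_v,G)+Q(G,\delta_v),w\rangle+C_\delta\langle v\rangle^2\\
&\le-\lambda(q)w-\theta\big(\lambda(q)-\lambda(l)\big)\langle v\rangle^l+C_\delta\langle v\rangle^m .\end{aligned}$$
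Since $l>m$, the claim holds for $|v|\ge R_1$, with $R_1$ independent of $R$.

*Bounded $v$.* Choose $\tilde q>q$ with $\lambda(\tilde q)>0$. For $|v|\le R_1$, the last term of $\mathcal Mw$ is at most
$$C_\delta R^{q-\tilde q}\big(\langle R_1\rangle^{\tilde q}+\|G\|_{\tilde q}\big).$$
For large $R$ this is at most $c_0/4\le c_0w/2$. Now (6.5) completes the proof. ∎

### 6.3 Transfer of the rate

Let $q=\bar p$. If $q<k_*$, fix $q'\in(q,k_*)$. Otherwise let $q'=q$. Choose $\delta$ and $R$ so that Lemma 5 holds for both exponents. For $T>0$ put
$$X=e^{-\lambda(q)(T-t)}w_q,\qquad Y=e^{-\lambda(q')(T-t)}w_{q'},$$
$$\phi=\frac1{X^{-1}+Y^{-1}}=\min_{0\le\vartheta\le1}\big[\vartheta^2X+(1-\vartheta)^2Y\big].$$
This weight has the following properties.

1. $(\partial_t+\mathcal M)\phi\le0$. Indeed, $X$ and $Y$ satisfy this inequality, and at each $(t,v)$ a positive combination of them touches $\phi$ from above.
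2. $|\nabla^i\phi|\le Ce^{-\lambda(q)(T-t)}\langle v\rangle^{q-i}$ for $i\le2$. Indeed, for positive functions the bounds $|\nabla^iF|\le CF\langle v\rangle^{-i}$, $i\le 2$, are preserved by sums and reciprocals, and $\phi\le X$.
3. $\phi\le Y\le Ce^{-\lambda(q')(T-t)}$ on $B_R$.
4. $\phi(T,v)\ge\frac14\langle v\rangle^q$.

Since the kernel is integrable, $h$ is, in unscaled variables, a $C^1$ curve for the norm $\|\cdot\|_q$. It has densities with respect to one fixed measure, so we may multiply (6.3) by the sign of $h$. This gives
$$\partial_t|h|+\kappa\nabla\cdot(v|h|)\le-\nu_1|h|+Q_2(|h|,G)+|Q_2(G,h)|+|Kh|+Q_2(|h|,h)+|Q_1(h,h)| .$$
Test this against $\phi$. Use $|Q_2(G,h)|\le\int|Q_2(G,\delta_v)|\,|h|(dv)$, and use $|Kh|\le K|h|$ outside $B_R$. We obtain
$$\frac d{dt}\langle|h|,\phi\rangle\le\big\langle|h|,(\partial_t+\mathcal M)\phi\big\rangle+\int_{B_R}\phi\,|Kh|+\big\langle Q_2(|h|,h)+|Q_1(h,h)|,\phi\big\rangle .$$

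The first term is nonpositive by property 1. The second is controlled by (6.4) and property 3. By (2.2) and property 2, the third is at most $Ce^{-\lambda(q)(T-t)}\|h\|_0\|h\|_q$. Integrating in time and using property 4,
$$\|h_T\|_q\le Ce^{-\lambda(q)T}+C\int_0^Te^{-\lambda(q')(T-t)}N(h_t)\,dt+C\int_0^Te^{-\lambda(q)(T-t)}\|h_t\|_0\|h_t\|_q\,dt .$$

We have $\lambda(q')\ge\lambda(q)\ge\gamma$, and $\lambda(q')>\gamma$ when $\iota=0$. By Proposition 3, the first two terms are therefore at most $C(1+T)^{2\iota}e^{-\gamma T}$. So $z(t)=(1+t)^{-2\iota}e^{\gamma t}\|h_t\|_q$ satisfies
$$z(T)\le C+C\int_0^T\|h_t\|_0\,z(t)\,dt .$$
By Gronwall's lemma,
$$z(T)\le C\exp\Big(C\int_0^T\|h_t\|_0\,dt\Big). \tag{6.6}$$

By Section 5, the integral in (6.6) is $o(T)$, uniformly in $n$. Hence $\|h_T\|_q\le Ce^{-\gamma T/2}$. The integral in (6.6) is therefore bounded, and so is $z$. This proves Theorem B(i). ∎

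## 7. Proof of Theorem B(ii)

We return to the original kernel. Every datum below is a finite mixture of nondegenerate Gaussians, or a Gaussian mixture whose mixing variable has all negative moments. Such data lie in every $H^r$. They have finite Fisher information by the convexity of that functional.

### 7.1 The case $\gamma<\lambda(k)$

Here $\gamma=\mu_j$ for some $j\in\{2,3\}$ with $j<k$, and $\gamma<\lambda_*$. Take $f_0$ to be a normalized finite mixture of Gaussians. Choose it with anisotropic covariance if $j=2$, and with $\int v|v|^2f_0\ne0$ if $j=3$.

By the eigenvalues found in Section 4, the corresponding moment of $h_t$ is a nonzero multiple of $e^{-\gamma t}$. This identity passes from $b_n$ to $b$, because the moments of order $\bar p>j$ are uniformly bounded. Hölder's inequality and part (i) give
$$ce^{-\gamma t}\le\|h_t\|_j\le\|h_t\|_0^{1-j/\bar p}\,\big(Ce^{-\gamma t}\big)^{j/\bar p}. \tag{7.1}$$
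Thus $\|h_t\|_0\ge ce^{-\gamma t}$.

### 7.2 The case $\gamma=\lambda(k)$

**The data.** Let $F(x)=e^{-x}-1+x\ge0$.

(a) Suppose $k=4$ or $k=k_*$. Take $f_0=M_1$ if $\alpha<1$, and $f_0=\frac12(M_{1/2}+M_{3/2})$ if $\alpha=1$. By (3.4), one of $f_0$ and $G$ is $M_1$, and the other is $\mathbb EM_Z$ with $Z$ nonconstant. So $\hat f_0-\hat G$ has constant sign, and
$$|\hat f_0-\hat G|=e^{-\rho^2/2}\,\mathbb EF\big((Z-1)\rho^2/2\big)\ge c\rho^4\qquad(\rho\le1).$$

(b) Otherwise $k=p<\min(4,k_*)$. Take $Z\ge\frac12$ independent of $W$, with $\mathbb EZ=1$ and $\mathbb P(Z>z)\asymp z^{-p/2}(\log z)^{-2}$ for large $z$. Then $f_0=\mathbb EM_{WZ}$ has a finite moment of order $p$. For $\rho\le1$,
$$\hat f_0-\hat G=\mathbb E\Big[e^{-W\rho^2/2}F\big(W(Z-1)\rho^2/2\big)\Big]\ge c\,\mathbb P(Z>1+\rho^{-2})\ge\frac{c\rho^p}{1+\log^2\rho}.$$
The first equality holds for all $\rho$, so $\hat f_0\ge\hat G$ everywhere.

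**Logarithmic variables.** In both cases $\hat h_t$ has constant sign for all $t$, by Lemma 2(i). Put
$$U(t,x)=e^{\lambda(k)t-kx}\,|\hat h_t(e^x)|\ge0,\qquad\ell_\pm=\log r_\pm .$$
The function $U$ is $C^1$, by (2.3) and the bound on second moments. The equation $\partial_t\hat h=\mathcal L_t\hat h$ becomes
$$\partial_tU=\kappa\,\partial_xU+\int b\sum_\pm r_\pm^k\big[c_\pm U(t,x+\ell_\pm)-U(t,x)\big]\,ds , \tag{7.2}$$
where $c_+=\hat g_t(r_-e^x)$ and $c_-=\hat G(r_+e^x)$. These lie in $[0,1]$ and satisfy $1-c_\pm\le r_\mp^2e^{2x}/2$. Hence
$$\int b\sum_\pm r_\pm^k(1-c_\pm)\,ds\le Ce^{2x}. \tag{7.3}$$
Let $\mathcal A$ be the operator on the right of (7.2) with $c_\pm=1$. Put
$$V=\lambda'(k)=-\kappa-\int b\sum_\pm r_\pm^k\ell_\pm\,ds\ge0,\qquad D=\int b\sum_\pm r_\pm^k\ell_\pm^2\,ds<\infty .$$

**A subsolution.** For large $T$, let $L^2=2(D+1)T$ and
$$\Theta(t,x)=1-\frac{\big(x+2L+V(T-t)\big)^2+(D+1)t}{L^2},\qquad0\le t\le T .$$
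Direct computation gives
$$\partial_t\Theta=\mathcal A\Theta-L^{-2},\qquad \Theta(T,-2L)=\tfrac12 .$$
The set $\{\Theta\ge0\}$ is compact and contained in $\{x\le-L\}$. Let
$$m_T=\min\{U(0,x):|x+2L+VT|\le L\}>0 .$$

We claim that $U\ge m_T\Theta$. If not, $U-m_T\Theta$ attains a negative minimum $-z_0$ at some point $(t,x)$ with $t>0$ and $x\le-L$. At that point its $x$-derivative vanishes and its $t$-derivative is nonpositive. Also
$$U(t,x+\ell_\pm)\ge\big(m_T\Theta(t,x+\ell_\pm)-z_0\big)_+ ,$$
and the right side is at most $m_T$. Therefore
$$c_\pm U(t,x+\ell_\pm)-U(t,x)\ge m_T\big[\Theta(t,x+\ell_\pm)-\Theta(t,x)-(1-c_\pm)\big].$$
By (7.2) and (7.3), at this point
$$\partial_t(U-m_T\Theta)\ge m_T\big(L^{-2}-Ce^{-2L}\big)>0$$
for large $T$. This contradiction proves the claim.

Evaluating at $(T,-2L)$ gives
$$\|h_T\|_0\ge|\hat h_T(e^{-2L})|\ge\tfrac12m_T\,e^{-\lambda(k)T-2kL}.$$
It remains to bound $m_T$ from below.

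- In case (a) with $k=4$, we have $m_T\ge c$.
- In case (a) with $k=k_*$, we have $V=0$, and so $m_T\ge ce^{-6L}$.
- In case (b), we have $m_T\ge cT^{-2}$.

In all cases $\|h_T\|_0\ge ce^{-\gamma T-C\sqrt T}$.

**The case $k=4<k_*$.** Here $\gamma=\lambda(4)<\lambda_*$, by (2.1). The datum in (a) has all moments. So part (i) applies with $p=5$, which gives the same $\gamma$ and an exponent $\bar p>4$. Using (3.3) for $b_n$ and letting $n\to\infty$,
$$\int|v|^4h_t(dv)=e^{-\lambda(4)t}\int|v|^4h_0(dv).$$
The last integral is nonzero, because exactly one of the two mixing variables is constant. Now (7.1) with $j=4$ gives $\|h_t\|_0\ge ce^{-\gamma t}$. ∎

## 8. Proof of Theorem C

By (2.1), $\lambda(4)\ge c>0$ for $\alpha$ near $1$. Apply (3.3) to the stationary states $G^n$ and use Fatou's lemma. This gives $\operatorname{Var}W\le C\varepsilon^2$.

Let $\dot M=\partial_xM_x|_{x=1}$. For all $x>0$,
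$$\|M_x-M_1-(x-1)\dot M\|_4\le C(x-1)^2 .$$
For $|x-1|\le\frac12$ this is Taylor's formula. Otherwise it follows from $\|M_x\|_4\le C(1+x^2)$. Put $x=W$ and take expectations. Since $\mathbb EW=1$,
$$\|G-M_1\|_4\le C\varepsilon^2 .$$

For the lower bound, (3.4), (2.2) and the Cauchy–Schwarz inequality give
$$c\varepsilon^2\le\mathcal R(M_1)-\mathcal R(G)\le C\|G-M_1\|_2\le C\|G-M_1\|_0^{1/2}\,\|G-M_1\|_4^{1/2}.$$
Combined with the upper bound, this gives $\|G-M_1\|_0\ge c\varepsilon^2$. ∎
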